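# Calibration-free response theory for time-resolved second-harmonic generation and two-photon photoemission

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response theory of Timm and Bennemann predicts time-resolved sum-frequency generation (SFG) and two-photon photoemission (2PPE) from a known field inside the sample. Here the theory is inverted for an *unknown* field of arbitrary duration and chirp, using ratios of signals in which the field cancels exactly. For SFG with a common final-state factor, one spectrally resolved two-pulse trace is shown to determine the entire line shape of the intermediate states, even if output Fresnel factors and plasmon screening are also unknown. The only exception is a single Lorentzian, and without the common factor uniqueness fails. For 2PPE, four replicas of the pulse determine a weighted distribution of lifetimes for arbitrary band dispersions and detunings. For a flat continuum of final states they determine both the complete response and the local pulse. For the three-level Bloch model they determine all transition energies and the four rates that enter the signal, except for one explicit family. The results are uniqueness theorems for noise-free data in the rotating-wave approximation.

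## I. Introduction

Femtosecond second-harmonic generation (SHG) and 2PPE are standard probes of electron relaxation at metal surfaces [1,2]. The relaxation times are often shorter than the pulses, so they must be extracted through a theory of the signal. Timm and Bennemann [1] developed such a theory for both methods, for general band structures and pulse shapes. They also identified the obstacles to using it backwards. Detuning imitates dephasing, bands mix many rates, and the measured response contains Fresnel factors and plasmon screening. In addition, the field that drives the electrons differs from the laser field, and near a plasmon resonance it has a decay time of its own.

Earlier work deals with the field in three ways.

(a) Bloch-equation and band-structure calculations take it as an input [3–7].

(b) It is calibrated in a separate measurement. Anderson *et al.* [8] obtained a plasmon response from interferometric frequency-resolved optical gating (FROG) by comparison with a reference pulse. Higgins *et al.* [9] recently deconvolved two-dimensional spectra with a simultaneously recorded pump spectrum.

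(c) It is retrieved from a nonlinear signal whose response is known. The uniqueness theorems for FROG [10] assume an instantaneous medium, and Ref. [11] allows a known dispersive kernel.

Even with a calibrated field, an SFG intensity spectrum need not fix the resonance parameters [12].

This paper treats the field and the electronic response as *both* unknown. We are not aware of an earlier uniqueness theorem for this problem in SFG or 2PPE. We prove that the signal itself separates the two, and we identify the exceptions.

Several tools are borrowed. Fringe separation comes from interferometric FROG [13], and phase cycling from multidimensional spectroscopy [14]. Ratios that cancel unknown gains are the closure quantities of radio interferometry [15]. The hexagon used below is familiar from web geometry [16], and the resulting functional equation resembles the addition equations of Ref. [17].

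Section II sets up the response and states the results, and Sec. III discusses their consequences and limits. The proofs are given in Appendices A and B.

## II. Response theory

We use the independent-particle response with relaxation rates of Ref. [1], keep the resonant (rotating-wave) terms, and set $\hbar=1$. The complex transition energies

$$z_{ll'}=\epsilon_l-\epsilon_{l'}-i\Gamma_{ll'}$$

are assumed to lie in a compact subset of the open lower half-plane. Sums over states are written as integrals over finite measures, so that both discrete levels and bands are covered.

We call a function *causal* if it is holomorphic outside a closed disc in the open lower half-plane and vanishes at infinity. We write $\bar f(\omega)=f(\omega^*)^*$. By Liouville's theorem, $f$ and $\bar f$ are both causal only if $f=0$.

The local field has a fixed polarization and spatial profile. Its positive-frequency part is $E(t)=\int d\omega\,E(\omega)e^{-i\omega t}$, where $E(\omega)$ includes the input Fresnel factors and any field enhancement. We assume only that $E(\omega)$ is continuous, has bounded support, and is not identically zero. A tilde marks a second model, with its own pulse, that satisfies the same assumptions.

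### A. Sum-frequency generation

For photon frequencies $x,y$ and $\Omega=x+y$, the symmetrized susceptibility of Ref. [1] has the form

$$\chi(x,y)=\int\frac{d\mu(Z,z)}{\Omega-Z}\left[\frac1{x-z}+\frac1{y-z}\right].\tag{1}$$

Here $z$ and $Z$ are the one- and two-photon transition energies. The complex measure $\mu$ contains dipole elements and Fermi factors. The emitted amplitude is

$$A(x,y)=c(x+y)\,E(x)E(y)\,\chi(x,y).\tag{2}$$

The unknown continuous function $c\neq0$ combines the output Fresnel factor, the screening at the sum frequency, and the detector response.

Two replicas of the pulse with delay $\Delta T$ give the spectrum

$$I(\Omega,\Delta T)=\left|\int dx\,A(x,\Omega-x)\,(1+e^{ix\Delta T})(1+e^{i(\Omega-x)\Delta T})\right|^2.\tag{3}$$

For SFG we take all pulse spectra to lie in a window $[\omega_-,\omega_+]$ with $0<\omega_-<\omega_+<2\omega_-$.

We first consider a *common final-state factor*, which can be absorbed into $c$. Then

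$$\chi(x,y)=F(x)+F(y),\qquad F(\omega)=\int\frac{d\mu(z)}{\omega-z}.\tag{4}$$

This form holds if all pathways share the same $Z$, as for one initial and one final level with arbitrary intermediate states. It also holds for arbitrary initial and intermediate bands if the final states form a flat continuum.

The key quantity is the closure ratio

$$X_\delta=\frac{A(x+\delta,y)\,A(x-\delta,y+\delta)\,A(x,y-\delta)}{A(x-\delta,y)\,A(x+\delta,y-\delta)\,A(x,y+\delta)}.\tag{5}$$

The same first arguments, second arguments and sums occur in the numerator and the denominator. Hence $E$ and $c$ cancel, and Taylor expansion gives

$$\ln X_\delta=\delta^3\Lambda+O(\delta^5),\qquad \Lambda=\partial_x\partial_y(\partial_x-\partial_y)\ln\chi.\tag{6}$$

**Theorem 1.** *Let $F$ and $\tilde F$ be nonzero causal functions. If $(E,c,F)$ and $(\tilde E,\tilde c,\tilde F)$ give the same trace (3), then either $\tilde F=\mathrm{const}\cdot F$, or both are single Lorentzians, $\mathrm{const}/(\omega-z)$. Conversely, any two single Lorentzians give the same trace for suitable $\tilde E$ and $\tilde c$.*

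No parametrization of $F$ is needed. For two or more discrete transitions, the poles of $F$ give every transition energy and dephasing rate. For a band with a uniform dephasing rate $\Gamma_{21}$, the singularities of $F$ lie on the line $\operatorname{Im}\omega=-\Gamma_{21}$. This fixes $\Gamma_{21}$, and Stieltjes inversion then gives the weighted distribution of transition energies. Dephasing and detuning are thus separated.

The assumption (4) cannot simply be dropped.

**Proposition 1.** *Suppose that (1) contains finitely many pathways, with $J$ distinct one-photon energies $z_j$. Choose any $J$ distinct points $\tilde z_j$ in the lower half-plane. Then some susceptibility of the form (1), with the $\tilde z_j$ in place of the $z_j$, gives the same trace for suitable $\tilde E$ and $\tilde c$.*

### B. Two-photon photoemission

We consider the irreducible fourth-order yield of Ref. [1]. It is a sum over occupied states $i$, empty intermediate states $j,j'$, and final states $f$. The weight $dw$ is the product $d_{fj}d_{ji}d^*_{fj'}d^*_{j'i}$ of dipole elements, times non-negative occupation, escape and detection factors.

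Let $a\in\{1,2\}$ and $b\in\{3,4\}$, and let $a'$ and $b'$ denote the other member of each pair. The four frequencies always obey $\omega_1+\omega_2=\omega_3+\omega_4=\Omega$. Define

$$g_a=\frac1{\omega_a-z_{ji}},\quad \bar g_b=\frac1{\omega_b-z_{j'i}^*},\quad h_b=\frac1{\omega_b-z_{fj'}},\quad \bar h_a=\frac1{\omega_a-z_{fj}^*},$$

$$p_{ab}=\frac1{\omega_a-\omega_b-z_{jj'}},\qquad q=\frac1{\Omega-z_{fi}}.$$

The yield is proportional to $\int d\omega_1d\omega_2d\omega_3\,K$, where

$$K=M(\omega_1,\omega_2;\omega_3,\omega_4)\,E(\omega_1)E(\omega_2)E(\omega_3)^*E(\omega_4)^*,\tag{7}$$

$$iM=\int dw\Big\{\sum_{a,b}(h_{b'}-\bar h_{a'})\,p_{ab}\,(g_a-\bar g_b)+q(g_1+g_2)(h_3+h_4)-\bar q(\bar g_3+\bar g_4)(\bar h_1+\bar h_2)\Big\}.\tag{8}$$

Now apply four replicas of the pulse, so that $E(\omega)\to E(\omega)\sum_{n=1}^4e^{i\theta_n+i\omega t_n}$. The part of the yield proportional to $e^{i(\theta_1+\theta_2-\theta_3-\theta_4)}$ is the Fourier transform of $K$ in the three independent delays. Scanning all delays therefore measures $K$, and "the data" will mean $K$. The closure ratio is now

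$$R=\frac{|K(\omega_1,\omega_2;\omega_3,\omega_4)|^2}{K(\omega_1,\omega_2;\omega_1,\omega_2)\,K(\omega_3,\omega_4;\omega_3,\omega_4)},\tag{9}$$

in which $E$ cancels.

**Arbitrary bands.** Introduce the rates

$$\alpha=\Gamma_{fj}+\Gamma_{fj'}-\Gamma_{jj'},\qquad \beta=\Gamma_{ji}+\Gamma_{j'i}-\Gamma_{jj'},$$

and the real quantities

$$C(t)=\int dw\,\alpha\beta\,e^{-iz_{jj'}t},\qquad Y(\nu)=2\int_0^\infty\! dt\,C(t)\cos\nu t,\qquad V=2\int dw\,(\alpha+\beta-\Gamma_{fi}).\tag{10}$$

The function $C$ describes the decay and quantum beats of the intermediate states. Its exponents contain no optical detuning.

**Theorem 2.** *Among models (8) with $V+Y(0)\neq0$, the data determine $C(t)$ up to a nonzero constant factor. Explicitly, with $\omega_{1,2}=s\pm(v+\nu)$ and $\omega_{3,4}=s\pm v$, the analytic continuation of $R$ satisfies*

$$\lim_{v\to\infty}\lim_{s\to\infty}R=\left[\frac{V+Y(\nu)}{V+Y(0)}\right]^2.\tag{11}$$

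The hypothesis is automatic for three bands $1,2,3$ with arbitrary dispersions and momentum-dependent rates. As in Ref. [1], write

$$\Gamma_{ll'}=\tfrac12(\Gamma_{ll}+\Gamma_{l'l'})+\Gamma^{\rm ph}_{ll'},\qquad \Gamma_{33}>0.\tag{12}$$

We take the pure dephasing to have Lindblad form, $\Gamma^{\rm ph}_{ll'}=|\mathbf v_l-\mathbf v_{l'}|^2$ for some vectors $\mathbf v_l$. Then

$$\alpha=\Gamma_{33}+2\Gamma^{\rm ph}_{32}>0,\qquad \beta=\Gamma_{11}+2\Gamma^{\rm ph}_{21}\ge0.$$

Moreover $\Gamma^{\rm ph}_{31}\le2\Gamma^{\rm ph}_{21}+2\Gamma^{\rm ph}_{32}$, so that $\Gamma_{31}<\alpha+\beta$. Since $dw\ge0$, we have $V>0$ and $Y(0)\geq0$.

In this case $C(t)=\int dw\,\alpha\beta\,e^{-t/\tau}$ with $\tau=1/\Gamma_{22}$. By uniqueness of the Laplace transform, the data fix *the whole distribution of lifetimes* with weight $\alpha\beta\,dw$. States with $\beta=0$ carry no weight.

**Total yield.** Suppose that the final states form a flat continuum, with energy-independent weights and rates. Integration over $\epsilon_f$ turns $h-\bar h$ into $-2\pi i$. It removes the terms with $q$ and $\bar q$, whose poles lie on one side of the real axis. Up to a constant,

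$$M=\sum_{a,b}H(\omega_a,\omega_b),\qquad H(x,y)=-\int d\mu\,P(x-y)\left[\frac1{x-z_{ji}}-\frac1{y-z_{j'i}^*}\right],\tag{13}$$

where $P(\nu)=(\nu-z_{jj'})^{-1}$. Thus $H$ is the second-order response of the probed population.

We allow $P$ to be any uniformly bounded family of causal functions with a common disc. This includes secondary-electron cascades obeying linear rate equations with bounded rates, for which $P$ is a matrix element of a resolvent. We require $H(y,x)=H(x,y)^*$ and $H(x,x)>0$ for real arguments. We also require the prompt weight $\int d\mu\,\lim_{\nu\to\infty}\nu P(\nu)$ to be positive. These conditions hold automatically for positive weights without interband beats.

**Theorem 3.** *If two models (13) give the same data, then $\tilde H=\mathrm{const}\cdot H$. On every interval where $E\ne0$, also $\tilde E(\omega)=\mathrm{const}\cdot e^{i\omega t_0}E(\omega)$. There are no exceptional line shapes.*

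**Three levels.** Momentum-resolved data are usually analyzed with a single ladder $1\to2\to3$ obeying (12). We call a ladder *harmonic* if $\beta=0$ and $z_{31}=2z_{21}$.

**Theorem 4.** *Two ladders that give the same data have the same $z_{21}$, $z_{32}$, $z_{31}$ and $\Gamma_{22}$, unless both are harmonic. Any two harmonic ladders give the same data for suitable pulses.*

## III. Discussion

### A. Time-dependent effects

None of the theorems restricts the pulse duration $T$. The rule that a lifetime requires $T\sim\tau$ [1] is therefore a statement about precision, and not about uniqueness.

The loss of precision can be seen explicitly. Take three bands of arbitrary dispersion, with a common lifetime $\tau$ and $\beta>0$. Set $\omega_{1,2}=s\pm u$ and $\omega_3=\omega_4=s$. Let the detuning from all resonances be large compared with the band widths, the rates and $u$. Equation (B3) below then gives

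$$R\to\frac{(1+\eta\xi)^2(1+4\xi)}{(1+\xi)^2\,[1+2(1+\eta)\xi]},\qquad \xi=u^2\tau^2,\quad \eta=\frac{V}{V+2Y(0)}\in(0,1).\tag{14}$$

The pulse has dropped out, and the band structure enters only through the number $\eta$. In this regime no analytic continuation is needed. The lifetime appears as an extra resonance of strength proportional to $\beta$, as in dephasing-induced wave mixing [18].

For long pulses $u\lesssim1/T$, and $1-R\simeq(1-\eta)(5+\eta)(u\tau)^4$. The effect is of order $(\tau/T)^4$, and separating $\eta$ from $\tau$ requires the next order.

Theorem 4 also bears on the numerical example of Ref. [1]. That example has no pure dephasing and no hole relaxation. Its rates are $\Gamma_{22}=0.191$ eV and $\Gamma_{33}=0.381$ eV, and it is evaluated at double resonance. To the quoted precision it is a harmonic ladder. By Eq. (B8), its resonant 2PPE trace is the instantaneous autocorrelation of the reshaped pulse $E(\omega)/(\omega-z_{21})$. Its relaxation rates can be read off only because the pulse is given.

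### B. Collective plasma excitations

Reference [1] identifies two plasmon effects in SFG: field enhancement, and screening of the nonlinear polarization. In Eq. (2) they belong to $E$ and $c$, so both cancel in (5), however sharp the resonance is.

The same cancellation explains the exception in Theorem 1, since

$$\frac1{x-z}+\frac1{y-z}=\frac{\Omega-2z}{(x-z)(y-z)}.\tag{15}$$

A single electronic resonance has the product form of Miller's rule [19] and acts exactly like a plasmonic filter. Theorem 1 shows that no other line shape in (4) can be confused with a different one in this way.

In total-yield 2PPE, Theorem 3 recovers the local pulse together with the electronic response. The ringing of the plasmon is then separated from the relaxation of the electrons without a reference sample.

### C. Further remarks

Each theorem compares models within its stated class. The limits of infinite frequency in the proofs refer to the analytic model functions, so the model need not be physically accurate at those frequencies. Analytic continuation from a finite window is ill-conditioned, however, and we prove no general error bound for noisy data.

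The 2PPE results use four pulses, and we make no claim for two. They omit the reducible terms of Ref. [1], which matter when $\Omega$ is near the plasma frequency. For a structured, dispersive final band we determine $C(t)$. Whether the full kernel is then unique remains open.

### D. Conclusions

The response theory of Ref. [1] can be inverted without knowing the pulse or the local-field factors. In SFG with a common final-state factor, two pulses determine every line shape except a single Lorentzian. In 2PPE, four pulses determine a weighted lifetime distribution independently of detuning. They determine the complete response for a flat final continuum and for every non-harmonic three-level ladder.

## Appendix A: The nonlinear optical response

**From the trace to $\Lambda$.** For fixed $\Omega$, let

$$k(t)=\int du\,A(\Omega/2+u,\Omega/2-u)\cos ut.$$

Equation (3) becomes

$$I=4\,|k(0)\cos(\Omega\Delta T/2)+k(\Delta T)|^2.\tag{A1}$$

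The integrand of $k$ vanishes for $|u|>u_0=\min(\Omega/2-\omega_-,\,\omega_+-\Omega/2)$. The bandwidth condition gives $2u_0<\omega_-$, and hence $3u_0<\Omega/2$. The Fourier components of (A1) near $0$, $\Omega/2$ and $\Omega$ are therefore disjoint. They yield $|k(0)|^2$, $\operatorname{Re}[k(0)^*k(t)]$ and $|k(t)|^2$.

If $k(0)\ne0$, we thus know the real part of $k(t)/k(0)$ and the square of its imaginary part. The imaginary part is real-analytic in $t$, so it is known up to one overall sign. Since $A$ is symmetric, $A(x,\Omega-x)/k(0)$ is known up to complex conjugation.

As a function of $\Omega$, $k(0)$ equals $2c$ times the convolution of $EF$ with $E$. The Fourier transform of this convolution is a product of two nonzero entire functions. Hence $k(0)\neq0$ on a nonempty open set of $\Omega$.

For two models with the same trace, this set is the union of two relatively closed subsets. On one the normalized amplitudes agree, and on the other they are conjugate. One of the two contains an interval. The normalization $k(0)$ depends only on $\Omega$ and cancels in (5). Thus, on an open set of real $(x,y)$,

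$$\Lambda_{\tilde F}=\Lambda_F\quad\text{or}\quad\Lambda_{\tilde F}=\Lambda_{\bar F}.\tag{A2}$$

All these functions are meromorphic when $x$ and $y$ lie outside two disjoint discs, one in each half-plane. This domain is connected, so the identity extends to large $x$ and $y$.

**Lemma.** *Let $F,\tilde F\not\equiv0$ be holomorphic at infinity and vanish there. If $\Lambda_{\tilde F}=\Lambda_F$, then $\tilde F=\mathrm{const}\cdot F$ or both are single Lorentzians.*

*Proof.* Rescale so that $G=1/F=\omega^n+O(\omega^{n-1})$ with $n\ge1$, and put $S=G(x)+G(y)$. Since $F(x)+F(y)=F(x)F(y)S$, we may replace $\chi$ by $S$ in (6). This gives

$$\Lambda=\frac{G'(x)G''(y)-G''(x)G'(y)}{S^2}+\frac{2G'(x)G'(y)\,[G'(x)-G'(y)]}{S^3}.\tag{A3}$$

For fixed $x$ and $y\to\infty$,

$$\Lambda=-n\,G''(x)\,y^{-n-1}+O(y^{-n-2}).\tag{A4}$$

By (A3) and (A4), $\Lambda\equiv0$ if and only if $G$ is linear, that is, $F$ is a single Lorentzian. Otherwise (A4) determines $n$ and $G''$, so that

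$$\tilde G=G+\kappa_1\omega+\kappa_0 .$$

*Case $n=1$.* The normalization gives $\kappa_1=0$. Write $G(y)=y+G_0+O(1/y)$. The coefficient of $y^{-3}$ in (A3) is

$$2[G(x)+G_0]\,G''(x)+2G'(x)[G'(x)-1].$$

Replacing $G$ by $G+\kappa_0$ changes it by $4\kappa_0G''(x)$. Hence $\kappa_0=0$.

*Case $n\ge2$.* Near infinity $G=\phi^n$, where $\phi=\omega+O(1)$ is invertible. With $\zeta=e^{i\pi/n}$, the equation $\phi(y)=\zeta\phi(x)$ defines a curve $y=\zeta x+O(1)$ on which $S=0$. On this curve

$$G'(x)-G'(y)\simeq n x^{n-1}(1+\zeta^{-1})\ne0,$$

so (A3) has a third-order pole there. At large finite arguments, $\Lambda_{\tilde F}$ can have poles only where $\tilde G(x)+\tilde G(y)=0$. Therefore $\kappa_1(x+y)+2\kappa_0=0$ along the curve. Since $x+y$ is unbounded on it, $\kappa_1=\kappa_0=0$. ∎

**Proof of Theorem 1.** Apply the lemma to (A2). The alternative $\tilde F=\mathrm{const}\cdot\bar F$ would make both $F$ and $\bar F$ causal, which is impossible. This proves the first statement.

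For the converse, normalize both Lorentzians to unit weight. By (15), the amplitude $A$ is unchanged if we take

$$\tilde E=E\,\frac{\omega-\tilde z}{\omega-z},\qquad \tilde c=c\,\frac{\Omega-2z}{\Omega-2\tilde z}.\qquad∎$$

**Proof of Proposition 1.** Let $Q(\omega)=\prod_j(\omega-z_j)$, and define $\tilde Q$ likewise. Put $\Pi=xy$, so that $(x-z)(y-z)=\Pi-z\Omega+z^2$.

By (15), $Q(x)Q(y)\chi$ is a polynomial in $\Pi$ of degree less than $J$. Its coefficients are rational in $\Omega$, with poles in the lower half-plane. Divide by $\tilde Q(x)\tilde Q(y)$, expand in partial fractions in $\Pi$, and use (15) again:

$$\frac{Q(x)Q(y)}{\tilde Q(x)\tilde Q(y)}\,\chi=\sum_jB_j(\Omega)\left[\frac1{x-\tilde z_j}+\frac1{y-\tilde z_j}\right].\tag{A5}$$

The $B_j$ are rational. Their only new poles are at the points $\tilde z_j+\tilde z_l$, which lie in the lower half-plane.

Choose a rational function $U(\Omega)$, with zeros and poles in the lower half-plane, such that every $UB_j$ has simple poles and vanishes at infinity. Then $U$ times (A5) has the form (1). With $\tilde E=E\tilde Q/Q$ and $\tilde c=c/U$ it gives the same $A$. ∎

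## Appendix B: Photoemission

**The kernel.** With the coupling $-(E\hat d+\mathrm{h.c.})$ and occupations $n_i$, the relevant equations at successive orders are

$$\begin{aligned}
(\partial_t+iz_{ji})\rho_{ji}&=iE\,d_{ji}n_i,\\
(\partial_t+iz_{jj'})\rho_{jj'}&=i\textstyle\sum_i(E\,d_{ji}\rho_{ij'}-E^*\rho_{ji}d^*_{j'i}),\\
(\partial_t+iz_{fi})\rho_{fi}&=iE\textstyle\sum_jd_{fj}\rho_{ji},\\
(\partial_t+iz_{fj'})\rho_{fj'}&=iE\textstyle\sum_jd_{fj}\rho_{jj'}-iE^*\sum_i\rho_{fi}d^*_{j'i}.
\end{aligned}\tag{B1}$$

The yield from $f$ is proportional to $\int dt\,2\operatorname{Im}\sum_{j'}E^*d^*_{fj'}\rho_{fj'}$.

Apart from fields and weights, the Fourier solutions of the four equations are, in order,

$$-g_1,\qquad -p_{13}(g_1-\bar g_3),\qquad qg_1,\qquad h_4[p_{13}(g_1-\bar g_3)+qg_1].$$

We subtract the complex conjugate, relabel $j\leftrightarrow j'$ in it using $z_{j'j}^*=-z_{jj'}$, and symmetrize in $1\leftrightarrow2$ and $3\leftrightarrow4$. This gives (8). The function $M$ is real-analytic for real frequencies, and exchanging the pairs $(1,2)$ and $(3,4)$ conjugates it.

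**Proof of Theorem 2.** The definitions give the exact identities

$$g_a-\bar g_b=-(p_{ab}^{-1}+i\beta)\,g_a\bar g_b,\qquad h_{b'}-\bar h_{a'}=-(p_{ab}^{-1}+i\alpha)\,h_{b'}\bar h_{a'}.$$

Each term of the sum in (8) is therefore

$$[\,p_{ab}^{-1}+i(\alpha+\beta)-\alpha\beta\,p_{ab}\,]\;g_a\bar g_bh_{b'}\bar h_{a'}.\tag{B2}$$

Set $\omega_{1,2}=s\pm u$ and $\omega_{3,4}=s\pm v$, and let $s\to\infty$. The differences $\omega_a-\omega_b$ are $\pm(u-v)$ and $\pm(u+v)$. The four terms (B2) add up to

$$s^{-4}\Big[-4z_{jj'}+4i(\alpha+\beta)-\alpha\beta\sum_{a,b}p_{ab}\Big]+O(s^{-5}).$$

Next,

$$q(g_1+g_2)(h_3+h_4)=2s^{-3}+(2z_{ji}+2z_{fj'}+z_{fi})\,s^{-4}+O(s^{-5}).$$

Subtracting the term with $\bar q$ leaves $s^{-4}[4z_{jj'}-2i(\alpha+\beta)-2i\Gamma_{fi}]+O(s^{-5})$. The expansions are uniform in the states, by compactness. Since $i/(\nu-z)=\int_0^\infty dt\,e^{i(\nu-z)t}$, we obtain

$$\lim_{s\to\infty}s^4M=V+Y(u-v)+Y(u+v).\tag{B3}$$

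As $Y(\infty)=0$ and $V+Y(0)\ne0$, this proves (11). It also shows that the denominator of (9), formed with $M$, is not identically zero.

Thus $R$ is a ratio of real-analytic functions and is fixed by the data on an open set. The expression in square brackets in (11) is real-analytic and equals $1$ at $\nu=0$, so its square determines it. Subtracting its value at $\nu=\infty$ gives $Y(\nu)/[V+Y(0)]$. Fourier inversion then gives $C$ up to a constant. ∎

**Proof of Theorem 3.** Normalize both prompt weights to $1$ by rescaling the pulses, and define

$$F(x)=\int d\mu\,\frac{\lim_{\nu\to\infty}\nu P(\nu)}{x-z_{ji}}.$$

This function is causal, with $F=1/x+O(x^{-2})$. Equation (13) gives the following convergent expansions in the inverse large variable:

$$H(x,\omega)=\frac{F(x)}\omega+\dots,\qquad H(\omega,y)=\frac{\bar F(y)}\omega+\dots,\qquad H(\omega,\omega+\nu)=O(\omega^{-2}).\tag{B4}$$

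*Step 1: continuation of the ratio of the pulses.* Since $K(x,x;x,x)=4H(x,x)|E(x)|^4$, the two pulses have the same zeros. On an interval free of zeros, $r=E/\tilde E$ obeys

$$\tilde M=r(\omega_1)r(\omega_2)r(\omega_3)^*r(\omega_4)^*\,M.\tag{B5}$$

Take the logarithm near a point where all four frequencies coincide. Averaging over $\omega_2$ and $\omega_3$ with a smooth weight shows that $\ln r$ is smooth. Differentiation gives

$$(\ln r)''(x)=(\partial_1+\partial_3)(\partial_1-\partial_2)\ln(\tilde M/M)\big|_{(x,y;x,y)}.$$

The right side is a ratio of real-analytic functions. It is independent of $y$ on an open set, and hence everywhere. Choosing $y=x$ shows that it is regular for all real $x$.

Now fix $y$ and let $x\to\infty$. By (B4), $M=H(\omega_2,\omega_4)+O(1/x)$, and $\partial_1+\partial_3$ acts as $\partial_x$. So $(\ln r)''$ is a power series in $1/x$ starting at order $x^{-2}$.

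Thus $r$ extends to a nonvanishing analytic function on the real line, and (B5) holds for all real frequencies. For $x\to+\infty$,

$$r(x)=r_0\,e^{\kappa x}x^\sigma\,[1+O(1/x)].$$

*Step 2: normalization.* Put $(\omega_1,\omega_2;\omega_3,\omega_4)=(x,\omega;y,\omega+x-y)$ and let $\omega\to+\infty$. Then $M\to H(x,y)$, and likewise for $\tilde M$. For $x=y$, Eq. (B5) forces $|r(\omega)|$ to have a finite nonzero limit. Hence $\kappa$ and $\sigma$ are imaginary.

We remove $\kappa$ by a time shift of the pulse, and obtain $\tilde H(x,y)=|r_0|^2r(x)r(y)^*H(x,y)$. Multiplying by $y$ and letting $y\to\infty$ shows that $r$ has a limit, so $\sigma=0$. Letting $x\to\infty$ afterwards gives $|r_0|=1$. After removing a constant phase,

$$r(\infty)=1,\qquad \tilde H(x,y)=r(x)r(y)^*H(x,y),\qquad \tilde F=rF.\tag{B6}$$

When all four frequencies coincide, (B5) and (B6) give $|r|^4=|r|^2$. Thus $|r|=1$ on the real line.

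*Step 3: rigidity.* Write $1/r=1+\varphi$, with $\varphi=\varphi_1/x+O(x^{-2})$. The condition $|r|=1$ gives $\operatorname{Re}\varphi_1=0$. Inserting (B6) into (B5) yields

$$\sum_{a,b}H(\omega_a,\omega_b)\Big\{[1+\varphi(\omega_{a'})][1+\varphi(\omega_{b'})^*]-1\Big\}=0.$$

In the limit of Step 2, the terms of order $1/\omega$ are

$$2\operatorname{Re}\varphi_1\,H(x,y)+F(x)\varphi(y)^*+\varphi(x)F(y)^*=0.$$

The first term vanishes, so $\varphi=\lambda F$ with $\lambda$ an imaginary constant. The condition $|r|=1$ now reads $(1+\lambda F)(1-\lambda\bar F)=1$. If $\lambda\neq0$, it implies

$$\bar F=\frac F{1+\lambda F}=\tilde F.$$

Then $F$ and $\bar F$ are both causal, a contradiction. Hence $\lambda=0$, $r=1$ and $\tilde H=H$. The argument applies to every interval on which $E\ne0$. ∎

**Proof of Theorem 4.** Write $\Gamma=\Gamma_{22}$. By Theorem 2, either both ladders have $\beta>0$ and the same $\Gamma$, or both have $\beta=0$.

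*Case $\beta>0$.* Define the rational function

$$L=\frac{M}{g_1g_2\bar h_1\bar h_2\,\bar g_3\bar g_4h_3h_4}.$$

It has no pole on any plane where a single frequency is constant. By (B2), its residue on $\omega_1-\omega_3=-i\Gamma$ is a nonzero multiple of

$$(\omega_1-z_{32}^*)(\omega_1+i\Gamma-z_{32})(\omega_2-z_{21})(\omega_2-i\Gamma-z_{21}^*).\tag{B7}$$

We claim that $L$ does not vanish on such a plane either. By symmetry it suffices to consider $\omega_1=\zeta$. Then $L$ would also vanish on $\omega_2=\zeta$, and (B7) leaves two possibilities:

$$\zeta=z_{21}=z_{32}-i\Gamma\qquad\text{or}\qquad\zeta=z_{32}^*=z_{21}^*+i\Gamma.$$

In either case $M$ would have to be regular at $\omega_1=\zeta$.

In the first case $p_{1b}=-h_b$ at $\omega_1=\zeta$. The residue of $iM/w$ there is

$$(\bar h_2+q)(h_3+h_4)-2h_3h_4=h_3h_4\,[\,i\alpha\bar h_2+(z_{31}-2z_{32})q\,].$$

In the second case $p_{2b}=\bar g_{b'}$, and the residue is

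$$2\bar g_3\bar g_4-(g_2+\bar q)(\bar g_3+\bar g_4)=\bar g_3\bar g_4\,[\,i\beta g_2+(2z_{21}^*-z_{31}^*)\bar q\,].$$

In each bracket the first coefficient is nonzero. The two terms could cancel only if their poles in $\Omega$ coincided, but then their coefficients are equal. So neither residue vanishes, which proves the claim.

On an open real set, equality of the data makes $\tilde L/L$ a product of functions of single frequencies. As a rational function, it therefore factors into a function of $(\omega_1,\omega_3)$ times a function of $(\omega_2,\omega_4)$. It also factors into a function of $(\omega_1,\omega_4)$ times a function of $(\omega_2,\omega_3)$. By unique factorization, each irreducible factor depends on a single frequency. The claim excludes such factors, so $\tilde L/L$ is constant.

The roots of (B7) are then the same for both ladders. The root in $\omega_1$ in the upper half-plane is $z_{32}^*$, and the root in $\omega_2$ in the lower half-plane is $z_{21}$. These fix $\alpha$, $\beta$ and $\operatorname{Re}z_{31}$. Finally, (11) fixes

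$$\frac V{Y(0)}=\frac{\Gamma\,(\alpha+\beta-\Gamma_{31})}{\alpha\beta},$$

and hence $\Gamma_{31}$.

*Case $\beta=0$.* Here $\Gamma_{11}=0$ and $\mathbf v_1=\mathbf v_2$. Therefore $\Gamma=2\Gamma_{21}$ and $z_{32}=z_{31}-z_{21}^*$.

Absorbing the occupation into $w$, we may set $n_1=1$. Equations (B1) are then solved by $\rho_{22}=|\rho_{21}|^2$ and $\rho_{32}=\rho_{31}\rho_{21}^*$. The integrand of the yield becomes $(\partial_t+2\Gamma_{31})|\rho_{31}|^2$. With (15),

$$M=2\Gamma_{31}w\,\frac{|\Omega-2z_{21}|^2}{|\Omega-z_{31}|^2}\,g_1g_2\bar g_3\bar g_4.\tag{B8}$$

Let $\psi(\Omega)$ be the ratio of the factors $|\Omega-2z_{21}|^2/|\Omega-z_{31}|^2$ for the two ladders. Equality of the data at $(x,y;x,y)$ makes $\psi(x+y)$ a function of $x$ times a function of $y$. Hence $\psi$ is an exponential. It is also rational with $\psi(\infty)=1$, so $\psi\equiv1$.

Comparing zeros and poles in the lower half-plane gives $\{2z_{21},\tilde z_{31}\}=\{2\tilde z_{21},z_{31}\}$. So either the parameters agree or both ladders are harmonic.

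For harmonic ladders, (B8) shows that the data depend only on $E(\omega)/(\omega-z_{21})$ and a constant. Any change of $z_{21}$ can then be absorbed into the pulse. ∎
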